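\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathscr{M}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pt}{/\hspace*{-3pt}/}
\newcommand{\Ltwo}{\Gamma_{L^2}(\M,\EE)}
\newcommand{\Cc}{\Gamma_{C^\infty_c}(\M,\EE)}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Feynman-Kac formula]{A short proof of the
Feynman-Kac formula for perturbations of order $\leq 1$}
\author{Claude}
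\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J65, Secondary 47D08, 58J35}

\begin{document}

\begin{abstract}
Boldt and G\"uneysu proved a Feynman-Kac formula for sectorial operators
$\nabla^\dagger\nabla/2+Q$ on vector bundles over arbitrary Riemannian
manifolds, where $Q$ has order $\leq 1$. We give a short proof which rests on
It\^o's formula, interior parabolic regularity and the basic properties of
sectorial forms. Their exhaustion by Dirichlet problems is replaced by smooth
compactly supported potential barriers. The argument works at a single point,
and shows that the formula holds wherever its expectation converges
absolutely, so that no locally uniform moment bound is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Feynman-Kac formula writes the heat flow of a Schr\"odinger operator as a
weighted average over Brownian paths. Its covariant version concerns an
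operator $L=\nabla^\dagger\nabla/2+Q$, where $\nabla$ is a metric connection
on a vector bundle $\EE$ over a Riemannian manifold $\M$, and it reads
\begin{equation}\label{FK}
\e^{-tH^\nabla_Q}\Psi(x)
=\E\left[1_{\{t<\zeta^x\}}\cQ^x_\nabla(t)\,\pt^x_\nabla(t)^{-1}
\Psi(\bb^x_t)\right].
\end{equation}
Here
\begin{itemize}
\item $H^\nabla_Q$ is the realization of $L$ in $\Ltwo$ obtained by closing
its form on $\Cc$,
\item $\bb^x$ is a Brownian motion issued from $x$, $\zeta^x$ is its lifetime,
and $\pt^x_\nabla$ is parallel transport along it,
\item $\cQ^x_\nabla$ solves the linear equation \eqref{sde} below, whose
coefficients are those of $Q$.
\end{itemize}

For self-adjoint $Q$ of order zero and almost every $x$, see \cite{DT,G}; for
compact $\M$, see \cite{N}. The general case is the main result of Boldt and
G\"uneysu \cite[Theorem 2.2]{BG}. They prove \eqref{FK} for all $t>0$,
$x\in\M$ and $\Psi\in\Ltwo$, provided that $Q$ has order $\leq1$, $L$ is
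sectorial, and
\begin{equation}\label{BGass}
\sup_{x\in K}\E\left[1_{\{t<\zeta^x\}}|\cQ^x_\nabla(t)|^2\right]<\infty
\quad\text{for every compact $K\subset\M$ and every $t>0$.}
\end{equation}
We give a simpler proof, which also yields more (Theorem \ref{main}):
\vspace{2mm}

\emph{If $Q$ has order $\leq 1$ and $L$ is sectorial, then \eqref{FK} holds for
every $t>0$, $x\in\M$ and $\Psi\in\Ltwo$ for which the expectation converges
absolutely. Under \eqref{BGass} it always does.}\vspace{2mm}

The difficulty lies at infinity. It\^o's formula gives an identity for Brownian
motion stopped on leaving a relatively compact set $U$, and one must dispose of
the paths that leave $U$ before time $t$. In \cite{BG}, which contains the only
proof in this generality that we know of, this is done by imposing Dirichlet
conditions along a smooth exhaustion of $\M$. That route requires
\begin{itemize}
\item regularity up to the boundary for parabolic systems,
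\item a convergence theorem of Chill and ter Elst \cite{CE} for sectorial forms
that are not densely defined,
\item Dodziuk's maximum principle \cite{D} and the uniformity in \eqref{BGass},
to show that the expectation is continuous in $x$.
\end{itemize}

We need none of these. We add to $L$ a potential $\lambda w\geq 0$ supported in
a shell which separates $x$ from $\partial U$ and \emph{touches neither}. Near
$\partial U$ the equation is unchanged, so the interior estimate bounds the
solution there independently of $\lambda$. Every path that reaches
$\partial U$ has crossed the shell, so the contribution of these paths tends to
zero as $\lambda\to\infty$. Finally, a short energy estimate shows that
barriers of any height have no effect on the semigroup once they recede to
infinity. All the operators involved are bounded perturbations of
$H^\nabla_Q$, the starting point $x$ stays fixed, and a general $\Psi\in\Ltwo$
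is treated directly.\vspace{2mm}

Several ingredients are known. The local martingale in Lemma \ref{ito} is the
one used in \cite{BG}, with precursors in \cite{N,DT}. The closed graph
argument and the heat kernel bound in our appendix also have counterparts in
\cite{BG}. High potentials are a classical substitute for Dirichlet
conditions; see \cite{BeG} and the references given there. Lemma \ref{far},
which we prove directly, also follows from Kato's theorem on form convergence
from above \cite[Theorem VIII.3.6]{K} together with the Trotter-Kato theorem;
see \cite{VV} for a generalization. What we have not seen elsewhere is the use
of a barrier strictly inside the stopping region, which makes interior
regularity sufficient.

\section{Main result}

Let $\M$ be a smooth connected Riemannian $m$-manifold without boundary, with
volume measure $\mu$. No completeness of any kind is assumed. Let $\EE\to\M$ be
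a complex metric vector bundle with a metric connection $\nabla$, and write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of
$\Ltwo$. Let $Q$ be a differential operator of order $\leq1$ on $\EE$ with
smooth coefficients. Following \cite{BG}, we split it as
$$
Q=\sigma_1(Q)\nabla+Q_\nabla
=\sum_{j=1}^m\sigma_1(Q)(e_j^\flat)\nabla_{e_j}+Q_\nabla ,
$$
where $\sigma_1(Q)$ is the first order symbol, $(e_j)$ is any orthonormal frame
and $Q_\nabla$ has order zero. Put $L:=\nabla^\dagger\nabla/2+Q$. If the form
$h^\nabla_Q(f,g):=\langle Lf,g\rangle$ on $\Cc$ is sectorial, then $H^\nabla_Q$
denotes the operator associated with its closure (cf.\ appendix).

Let $\bb^x$ be a maximally defined Brownian motion issued from $x$, with
lifetime $\zeta^x$, on a filtered probability space satisfying the usual
conditions. Let $(e_j(s))$ be a stochastically parallel orthonormal frame along
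$\bb^x$, and let $B$ be the corresponding anti-development, a Brownian motion
in $\R^m$. The stochastic parallel transport
$\pt_s=\pt^x_\nabla(s):\EE_x\to\EE_{\bb^x_s}$ is unitary. For a smooth time
dependent section $f$, the covariant It\^o formula \cite{N,DT} states that on
$[0,\zeta^x)$
\begin{equation}\label{covito}
\dd\big(\pt_s^{-1}f(s,\bb^x_s)\big)
=\sum_j\pt_s^{-1}\nabla_{e_j(s)}f(s,\bb^x_s)\,\dd B^j_s
+\pt_s^{-1}\big(\partial_s-\tfrac12\nabla^\dagger\nabla\big)f(s,\bb^x_s)\,\dd s.
\end{equation}
The $\End(\EE_x)$-valued process $\cQ_s=\cQ^x_\nabla(s)$ of \cite{BG} is the
solution on $[0,\zeta^x)$ of the It\^o equation
\begin{equation}\label{sde}
\dd\cQ_s=-\cQ_s\Big(\sum_j a_j(s)\,\dd B^j_s+q(s)\,\dd s\Big),\qquad \cQ_0=1,
\end{equation}
where $a_j(s):=\pt_s^{-1}\sigma_1(Q)(e_j(s)^\flat)\pt_s$ and
$q(s):=\pt_s^{-1}Q_\nabla(\bb^x_s)\pt_s$.

\begin{theorem}\label{main}
Assume that $h^\nabla_Q$ is sectorial, and let $t>0$, $x\in\M$.\\
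{\rm a)} Formula \eqref{FK} holds for every $\Psi\in\Ltwo$ such that
$$
F:=1_{\{t<\zeta^x\}}\cQ^x_\nabla(t)\,\pt^x_\nabla(t)^{-1}\Psi(\bb^x_t)
$$
is integrable.\\
{\rm b)} If $\E\big[1_{\{t<\zeta^x\}}|\cQ^x_\nabla(t)|^2\big]<\infty$, in
particular under \eqref{BGass}, then $F$ is integrable and \eqref{FK} holds for
every $\Psi\in\Ltwo$.
\end{theorem}

\begin{remark}
As in \cite{BG}, the left hand side of \eqref{FK} is the value of the
representative that is smooth on $(0,\infty)\times\M$. Apart from It\^o
calculus, the proof uses two textbook facts, which are stated in the appendix:
the construction of a semigroup from a sectorial form, and the smoothness of
solutions of $(\partial_s+L)u=0$. The estimates \eqref{int} and \eqref{heat}
used below are derived there from the second fact.
\end{remark}

From now on $h^\nabla_Q$ is sectorial and $t,x$ are fixed. We write
$$
H:=H^\nabla_Q,\qquad \bb:=\bb^x,\qquad \zeta:=\zeta^x,\qquad
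X_s:=\cQ_s\,\pt_s^{-1},
$$
and $h$ for the closure of $h^\nabla_Q$. Adding a real constant $c$ to $Q$
multiplies both $\e^{-tH}$ and $\cQ_t$ by $\e^{-ct}$. We may therefore assume
that, for some $\kappa\geq0$,
\begin{equation}\label{norm}
\|f\|_h^2:=\Re\, h(f,f)\geq\|f\|^2,\qquad |\Im\, h(f,f)|\leq\kappa\|f\|_h^2
\qquad\text{for all }f\in\Dom(h).
\end{equation}
Then $\e^{-s(H+W)}$ is a contraction whenever $s\geq 0$ and
$0\leq W\in C^\infty_c(\M)$.

\begin{lemma}\label{ito}
Let $U$ be a relatively compact open neighbourhood of $x$, let
$\tau\in(0,\infty]$ be the first exit time of $\bb$ from $U$, and put
$T:=t\wedge\tau$. Then $\E[|X_T|^2]<\infty$. If $0\leq W\in C^\infty_c(\M)$ and
$u$ is a smooth solution of $(\partial_s+L+W)u=0$ on $[0,t]\times\M$, then
$$
u(t,x)=\E\left[\e^{-\int_0^TW(\bb_r)\dd r}X_T\,u(t-T,\bb_T)\right].
$$
\end{lemma}

\begin{proof}
Almost surely $T<\zeta$, and $a_j,q$ are bounded by a constant on $[0,T]$. With
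$|\cdot|_2$ the Hilbert-Schmidt norm, the drift of $|\cQ|_2^2$ on $[0,T]$ is
therefore
$$
-2\,\Re\operatorname{tr}(\cQ q\cQ^\dagger)+\sum_j|\cQ a_j|_2^2\leq c\,|\cQ|_2^2
$$
for a constant $c\geq0$. So $\e^{-cs}|\cQ_s|^2_2$, stopped at $T$, is a
nonnegative local supermartingale, and
$\E[|X_S|^2]\leq\e^{ct}\operatorname{rank}\EE$ for all stopping times
$S\leq T$.

By \eqref{covito}, \eqref{sde} and the product rule, the drift of
$X_sf(s,\bb_s)$ is
$$
X_s\Big(\big(\partial_s-\tfrac12\nabla^\dagger\nabla\big)f-Q_\nabla f
-\sigma_1(Q)\nabla f\Big)(s,\bb_s)=X_s(\partial_s-L)f(s,\bb_s),
$$
where the term containing $\sigma_1(Q)$ is the covariation. For
$f(s,\cdot):=u(t-s,\cdot)$ we have $(\partial_s-L)f=Wf$, so
$N_s:=\e^{-\int_0^sW(\bb_r)\dd r}X_sf(s,\bb_s)$ is a local martingale on
$[0,T]$. As $f$ is bounded on $[0,t]\times\overline U$, the variables $N_S$,
$S\leq T$, are bounded in $L^2$. Hence $N_0=\E[N_T]$.
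\end{proof}

The second lemma places no restriction on the size of the potentials.

\begin{lemma}\label{far}
Let $0\leq W_n\in C^\infty_c(\M)$, and assume that on each compact set $W_n=0$
for all large $n$. Then $\e^{-s(H+W_n)}\to\e^{-sH}$ strongly for every
$s\geq0$.
\end{lemma}

\begin{proof}
These operators are contractions, so it suffices to apply them to
$\Phi\in\Cc$, and we may assume $W_n\Phi=0$ for all $n$. Put
$v_n(s):=\e^{-s(H+W_n)}\Phi$ and $v(s):=\e^{-sH}\Phi$. Then
$v_n'(s)=-\e^{-s(H+W_n)}H\Phi$, so
$$
\|v_n'\|\leq\|H\Phi\|,\qquad
\|v_n\|_h^2\leq-\Re\langle v_n',v_n\rangle\leq\|H\Phi\|\,\|\Phi\|,
$$
and the same bounds hold for $v$. Thus the functionals
$$
f\longmapsto\langle W_nv_n(s),f\rangle=-\langle v_n'(s),f\rangle-h(v_n(s),f)
$$
are bounded on $(\Dom(h),\|\cdot\|_h)$, uniformly in $n$ and $s$. As
$n\to\infty$ they tend to zero pointwise on the dense subspace $\Cc$, hence on
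all of $\Dom(h)$. In particular $\langle W_nv_n(s),v(s)\rangle\to0$ for each
$s$, with a bound independent of $n$ and $s$. Now
$$
\frac12\frac{\dd}{\dd s}\|v-v_n\|^2
=-\|v-v_n\|_h^2+\Re\langle W_nv_n,v-v_n\rangle
\leq\Re\langle W_nv_n,v\rangle .
$$
Since $v(0)=v_n(0)$, integration and bounded convergence give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part b) follows from a), the Cauchy-Schwarz inequality and \eqref{heat}. We
prove a).\vspace{1mm}

\emph{Step 1: raising a barrier.} Let $\chi\in C^\infty_c(\M)$ satisfy
$0\leq\chi\leq1$ and $\chi(x)=1$. Choose any relatively compact open set
$U\supset\supp\chi$, with exit time $\tau$. For $\lambda\geq0$ put
$$
w:=\chi(1-\chi),\qquad A_s:=\int_0^sw(\bb_r)\,\dd r,\qquad
u_\lambda(s):=\e^{-s(H+\lambda w)}(\chi\Psi).
$$
We claim that
\begin{equation}\label{step1}
u_\lambda(t,x)-\E\left[1_{\{t<\tau\}}\e^{-\lambda A_t}\chi(\bb_t)F\right]
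\longrightarrow0\qquad\text{as }\lambda\to\infty .
\end{equation}
Both $w$ and the initial value $\chi\Psi$ vanish outside $\supp\chi$. So by
\eqref{ext} the section $u_\lambda$, extended by zero to $s<0$, solves
$(\partial_s+L)u_\lambda=0$ on $(-1,t+2)\times(\M\setminus\supp\chi)$. This
equation does not involve $\lambda$, and $\|u_\lambda(s)\|\leq\|\Psi\|$. The
interior estimate \eqref{int} thus gives a constant $C$, \emph{independent of
$\lambda$}, with
$$
|u_\lambda|\leq C\quad\text{on }[0,t+1]\times\partial U .
$$
For $0<\varepsilon<1$, Lemma \ref{ito} applied to
$u_\lambda(\varepsilon+\cdot)$ now yields
$$
\left|u_\lambda(t+\varepsilon,x)
-\E\left[1_{\{t<\tau\}}\e^{-\lambda A_t}X_t\,
u_\lambda(\varepsilon,\bb_t)\right]\right|
\leq C\,\E\left[1_{\{\tau\leq t\}}\e^{-\lambda A_\tau}|X_\tau|\right].
$$
As $\varepsilon\to0$ we have $\|u_\lambda(\varepsilon)-\chi\Psi\|\to0$. By
Cauchy-Schwarz, \eqref{heat} and $\E[|X_{t\wedge\tau}|^2]<\infty$, the left
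hand side then tends to the norm of the difference in \eqref{step1}. On
$\{\tau\leq t\}$, the continuous function $s\mapsto\chi(\bb_s)$ passes from $1$
to $0$ during $[0,\tau]$, so $A_\tau>0$. Hence the right hand side tends to
zero as $\lambda\to\infty$, by dominated convergence. This proves
\eqref{step1}.\vspace{1mm}

\emph{Step 2: moving it to infinity.} Choose functions $\chi_n$ as in Step 1,
all equal to $1$ on a fixed open neighbourhood $V$ of $x$, such that on each
compact set $\chi_n=1$ for all large $n$. Let $w_n,\tau_n$ be the associated
objects. By \eqref{step1} we can pick $\lambda_n$ so large that, with
$W_n:=\lambda_nw_n$,
$$
u_n(s):=\e^{-s(H+W_n)}(\chi_n\Psi),\qquad
\theta_n:=1_{\{t<\tau_n\}}\e^{-\int_0^tW_n(\bb_r)\dd r}\chi_n(\bb_t),
$$
we have
\begin{equation}\label{step2}
\big|u_n(t,x)-\E[\theta_nF]\big|\leq 1/n .
\end{equation}
On $\{t<\zeta\}$ the set $\bb([0,t])$ is compact, so $\theta_n=1$ for all large
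$n$. As $0\leq\theta_n\leq1$, dominated convergence gives
$\E[\theta_nF]\to\E[F]$.

Put $u(s):=\e^{-sH}\Psi$. By Lemma \ref{far} and $\|\chi_n\Psi-\Psi\|\to0$, we
have $\|u_n(s)-u(s)\|\to0$ for each $s$, and these norms are at most
$2\|\Psi\|$. So $u_n-u\to0$ in $L^2$ on $(0,2t)\times V$. On this set
$(\partial_s+L)(u_n-u)=0$, and \eqref{int} gives $u_n(t,x)\to u(t,x)$. Letting
$n\to\infty$ in \eqref{step2}, we obtain $u(t,x)=\E[F]$, which is \eqref{FK}.
\end{proof}

\appendix

\section{Facts on sectorial forms and parabolic equations}

\subsection{Sectorial forms}
The form $h^\nabla_Q$ is \emph{sectorial} if, after a real constant is added to
$Q$, it satisfies the inequalities \eqref{norm} on $\Cc$. With this
normalization the following holds; see \cite{K}, inequality VI.(1.15) and
Theorems VI.1.27, VI.2.1 and IX.1.24.
\begin{itemize}
\item The form is closable. Its closure $h$ satisfies \eqref{norm} and
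$|h(f,g)|\leq(1+\kappa)\|f\|_h\|g\|_h$, and $\Cc$ is dense in
$(\Dom(h),\|\cdot\|_h)$.
\item The associated operator $H$ satisfies
$\Cc\subset\Dom(H)\subset\Dom(h)$ and $\langle Hf,g\rangle=h(f,g)$ for
$f\in\Dom(H)$, $g\in\Dom(h)$. In particular $Hf=Lf$ as distributions.
\item $-H$ generates a strongly continuous holomorphic semigroup with
$\|\e^{-sH}\|\leq1$ for $s\geq0$.
\end{itemize}
For $0\leq W\in C^\infty_c(\M)$ the same applies to $Q+W$, whose operator is
$H+W$ with domain $\Dom(H)$. So for $\Phi\in\Ltwo$, the function
$u(s):=\e^{-s(H+W)}\Phi$ is continuous for $s\geq0$ and satisfies $u'=-(H+W)u$
for $s>0$. Extending $u$ by zero to $s<0$ and integrating by parts in $s$, we
get
\begin{equation}\label{ext}
(\partial_s+L+W)u=\delta_0\otimes\Phi\qquad
\text{as distributions on }\R\times\M .
\end{equation}

\subsection{Interior regularity}
In a local frame, $\partial_s+L$ is a parabolic system with smooth coefficients
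and scalar principal part. Such systems are hypoelliptic (see \cite{M,E}, and
\cite{Gr} for the parametrix on vector bundles):

\begin{theorem}\label{hypo}
For any $Q$ of order $\leq1$ with smooth coefficients and any open set
$O\subset\R\times\M$, every distributional solution of $(\partial_s+L)u=0$ on
$O$ is smooth.
\end{theorem}

Applied to $Q+W$, this shows that the section $u$ in \eqref{ext} is smooth for
$s>0$. It also shows that for compact $K\subset O$ and $r\in\{1,2\}$ there is a
constant $C=C(L,O,K)$ with
\begin{equation}\label{int}
\sup_K|u|\leq C\,\|u\|_{L^r(O)}\qquad
\text{whenever $(\partial_s+L)u=0$ on $O$.}
\end{equation}
Indeed, we may assume that $K$ is the closure of an open set. The solutions in
$L^r(O)$ form a Banach space, and restriction from this space to the continuous
sections over $K$ has a closed graph.

Finally, the transition density $p(s,z,y)$ of Brownian motion is symmetric in
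$(z,y)$, has mass at most $1$, and solves the scalar heat equation in $(s,z)$
\cite[Chapter 4]{H}. The scalar case of \eqref{int}, with $r=1$, gives
$$
p(t,x,y)\leq C\int_0^{2t}\!\int_{\M}p(s,z,y)\,\dd\mu(z)\,\dd s\leq 2tC=:C_{t,x}
\qquad\text{for all }y\in\M,
$$
and consequently
\begin{equation}\label{heat}
\E\left[1_{\{t<\zeta^x\}}|\Phi(\bb^x_t)|^2\right]\leq C_{t,x}\|\Phi\|^2
\qquad\text{for all }\Phi\in\Ltwo .
\end{equation}

\end{document}
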